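\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\pl}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mop}{m_{\mathrm{op}}}
\newcommand{\meuc}{m_{\mathrm{Euc}}}
\newcommand{\mhol}{m_{\mathrm{hol}}}
\newcommand{\mbg}{m_{\mathrm{bg}}}
\newcommand{\bl}{\bar\lambda}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Sharp completeness criteria]{Sharp completeness criteria for Sobolev metrics on spaces of manifold valued curves}
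\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a length weighted Sobolev metric of order $n\ge2$ on a space of immersed curves is metrically and geodesically complete. For doubling coefficients we give necessary and sufficient conditions in four settings: open curves in all complete manifolds, and closed curves in Euclidean space, in all manifolds with bounded geometry, and in all complete manifolds. The four conditions are different. They are sufficient for arbitrary coefficients and imply the existence of minimizing geodesics. Without the doubling assumption they are not necessary. For coefficients of power type, the criterion for open curves is sharp in each individual manifold with bounded geometry of dimension at least two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
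Reparametrization invariant Sobolev metrics are used in shape analysis to compare curves. Their completeness guarantees that geodesics, on which such comparisons are built, exist for all time. For closed curves in Euclidean space and constant coefficients, completeness was proved by Bruveris, Michor and Mumford \cite{BMM14} and by Bruveris \cite{Br15}. Later work treats fractional orders \cite{BHM} and surfaces \cite{BMW}.

Scale invariance requires coefficients that depend on the length of the curve. For closed Euclidean curves, Bruveris and M{\o}ller-Andersen \cite{BMA} found a sufficient and a necessary integral condition on such coefficients. The two do not match, and they showed that the necessary one is not sufficient. Bauer, Maor and Michor \cite{BMM} proved completeness for open and closed curves in manifolds with bounded geometry, when the coefficients are bounded below by scale invariant ones, and for closed curves also when they are constant. They left the study of more general coefficients open \cite[Remark~5.4]{BMM}. Constant coefficient metrics on open curves are metrically incomplete \cite{BBCM}; for real valued curves their completion is studied in \cite{GM}.

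In this article we replace these sufficient conditions by exact ones.

\subsection{Main result}
Let $(\N,g)$ be a complete Riemannian manifold, let $D=[0,2\pi]$ or $D=S^1$, and let $n\ge2$. On the Hilbert manifold $\I^n(D,\N)$ of immersions of class $H^n$ we consider the smooth, strong Riemannian metric
\begin{equation}\label{eq:G}
G_c(h,h)=\sum_{k=0}^n a_k(\ell_c)\int_D|\nabla_s^kh|^2\ud s .
\end{equation}
Here $\ell_c$ is the length of $c$, $\nabla_s$ is the covariant derivative with respect to arc length, $a_k\in C^\infty((0,\infty),[0,\infty))$, and $a_0,a_n>0$. We call $G$ \emph{complete} on $\I^n(D,\N)$ if
\begin{enumerate}
\item the geodesic distance of $G$ is complete,
\item all geodesics exist for all time,
\item any two curves in one connected component are the endpoints of a minimizing geodesic.
\end{enumerate}
By Proposition~\ref{prop:reduction}, if $G$ is not complete, then both (1) and (2) fail.

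The coefficients determine a length scale
\[
\lambda(\ell)=\max_{1\le k\le n}\Big(\frac{a_k(\ell)}{a_0(\ell)}\Big)^{1/(2k)},\qquad \bl(\ell)=\min\{\lambda(\ell),\ell\},
\]
and with it the following functions of $\ell$:
\begin{align*}
\mop&=a_1+a_0\bl^2, & \meuc&=a_0\lambda^2+\sum_{k=1}^na_k\ell^{2-2k},\\
m_*&=a_0\lambda^2, & \mhol&=\ell^{-4}a_0\max\{\lambda,\ell^{-1}\}^2 .
\end{align*}
We put $\mbg=\min\{\meuc,\mhol\}$ for $\ell<1$ and $\mbg=m_*$ for $\ell\ge1$. We say that a function $m$ \emph{diverges at $0$}, respectively \emph{at $\infty$}, if
\[
\int_0^1\sqrt{m(\ell)/\ell}\ud\ell=\infty,\qquad\text{respectively}\qquad\int_1^\infty\sqrt{m(\ell)/\ell}\ud\ell=\infty,
\]
and that it is \emph{divergent} if both hold. A function $a$ is \emph{doubling} if $a(\ell')\le Ca(\ell)$ whenever $\frac12\le\ell'/\ell\le2$. \emph{Bounded geometry} means that the injectivity radius is positive and that the curvature and each of its covariant derivatives are bounded.

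\begin{thm*}[Main Theorem]
Let $G$ be a metric \eqref{eq:G} with doubling coefficients, and let $d\ge2$.
\begin{enumerate}
\item[(a)] $G$ is complete on $\I^n([0,2\pi],\N)$ for every complete $\N$ if and only if $\mop$ is divergent. This condition is already necessary for $\N=\RR^d$.
\item[(b)] $G$ is complete on $\I^n(S^1,\RR^d)$ if and only if $\meuc$ is divergent.
\item[(c)] $G$ is complete on $\I^n(S^1,\N)$ for every $\N$ with bounded geometry if and only if $\mbg$ is divergent.
\item[(d)] $G$ is complete on $\I^n(S^1,\N)$ for every complete $\N$ if and only if $\mbg$ is divergent and, in addition, $m_*$ diverges at $0$ or $\inf_{\ell\le1}a_0\bl>0$.
\end{enumerate}
In all four cases the condition is sufficient without the doubling assumption.
\end{thm*}

The length weighted hypothesis of \cite[Theorem~5.3]{BMM} is that $a_1\gtrsim\ell^{-1}$, or that $a_0\gtrsim\ell^{-3}$ and $a_k\gtrsim\ell^{2k-3}$ for some $k>1$. It implies $\mop\gtrsim\ell^{-1}$, and then all four conditions hold. For constant coefficients the condition in (c) holds and the one in (d) fails. Thus the assumption of bounded geometry in the main theorem of \cite{BMM} is superfluous for scale invariant metrics, and cannot be dropped for constant coefficients. The sufficient condition of \cite{BMA} is the one in (b) without the term $a_0\lambda^2$, and their necessary condition has $a_0\ell^2$ in its place.

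As an example, let $a_0=a_n=\ell^p$ and let the other coefficients vanish. This metric is complete
\begin{center}
\begin{tabular}{ll}
on closed curves in $\RR^d$ & iff $-1\le p\le 2n-3$,\\
on closed curves, for all $\N$ with bounded geometry & iff $-1\le p\le\min\{2n-3,5\}$,\\
on closed curves, for all complete $\N$ & iff $p=-1$,\\
on open curves in $\RR^d$ & for no $p$.
\end{tabular}
\end{center}
In particular, the Euclidean criterion does not carry over to manifolds with bounded geometry.

\subsection{Further contributions of the article}
The first further result concerns a fixed target, such as a sphere or a hyperbolic space.

\begin{thm}\label{thm:fixed}
Let $\N$ have bounded geometry and $\dim\N\ge2$, and let the coefficients be doubling. Assume that on $[1,\infty)$ either $\lambda$ is bounded or each nonzero $a_k$ is comparable to a power of $\ell$. Then $G$ is complete on $\I^n([0,2\pi],\N)$ if and only if $\mop$ is divergent. On $\I^n(S^1,\N)$ it is complete if $\mbg$ is divergent, and it is not complete if $\meuc$ is not divergent.
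\end{thm}

In the remaining case for closed curves the answer depends on $\N$, by (b) and (c). For general doubling coefficients and a fixed curved target, our necessary condition at $\infty$ loses a logarithmic factor (Proposition~\ref{prop:fixed}). We do not know whether this factor can be removed.

The second result shows that the characterization is false without the doubling assumption, even for monotone coefficients.

\begin{thm}\label{thm:nondoubling}
Let $n=2$, $a_1=0$ and $d\ge2$. There are smooth, positive, monotone $a_0,a_2$ such that $G$ is complete on $\I^2(D,\RR^d)$ for both choices of $D$, although neither $\mop$ nor $\meuc$ diverges at $0$.
\end{thm}

\subsection{Main ideas in the proof and structure of the article}
As in \cite{BMA,BMM}, the decisive quantity is the length. In Section~\ref{sec:estimates} we estimate its differential using the spectrum of $\nabla_s$. A short loop in a curved manifold carries almost parallel vector fields, which the higher order terms of $G$ hardly see. The function $\mhol$ records how fast these fields can change the length. In Section~\ref{sec:complete} we deduce completeness by localizing the theorem of \cite{BMM}.

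Section~\ref{sec:incomplete} constructs paths of finite length along which the estimates are attained. The basic construction uses curves that oscillate at scale $\bl$. Increasingly oscillating curves already appear in the counterexample of \cite[Section~5]{BMA}, and shrinking segments in \cite{BBCM}. For (c) we build a manifold in which a loop shrinks while its velocity is exactly an eigenfield of $\nabla_s^2$ with a small eigenvalue.

In a fixed curved manifold, Euclidean constructions are not available at scales $\bl\gg1$. In Section~\ref{sec:fixed} we instead fold the curve back and forth along geodesics. The proofs of the folding lemma and of Theorem~\ref{thm:nondoubling} are given in the appendices.

We write $\lesssim$ and $\asymp$ for inequalities and equalities up to constant factors, $\|\cdot\|$ for the $L^2(\ud s)$-norm, and $v$ for the unit tangent. Results of \cite{BMM} are numbered as in the arXiv version.

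\section{Estimates}\label{sec:estimates}

The cost of a deformation at scale $x$ is measured by
\[
P(\ell,x)=\sum_{k=0}^na_k(\ell)\,x^{2-2k}.
\]
We have $a_k\le a_0\lambda^{2k}$ for all $k$, with equality for some $k\ge1$. Hence
\begin{equation}\label{eq:P1}
P(\ell,x)\ge a_0\max\{x,\lambda\}^2,\qquad P(\ell,x)\le(n+1)a_0x^2\quad\text{if }x\ge\lambda .
\end{equation}
It follows that
\begin{equation}\label{eq:P2}
P(\ell,x)\ge\tfrac12\meuc\quad\text{if }x\le\ell,\qquad P(\ell,\bl)\le(n+1)\meuc .
\end{equation}
Moreover $\frac12\mop\le m_*\le\mbg\le\meuc$, and these four functions are comparable wherever $\lambda\lesssim\ell$. Below they are evaluated at $\ell=\ell_c$.

\begin{lem}[General estimates]\label{lem:general}
For every $c\in\I^n(D,\N)$ and every tangent vector $h$ at $c$,
\[
\mop\|\nabla_sh\|^2\lesssim G_c(h,h),\qquad a_0\bl\,\|h\|_{L^\infty}^2\lesssim G_c(h,h).
\]
\end{lem}

\begin{proof}
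For $0<x\le\ell$ and $1\le k\le n$, the interpolation inequalities on an interval, applied in a parallel frame (cf.\ \cite[Lemma~4.1]{BMM}), give
\[
x^2\|\nabla_sh\|^2+x\|h\|^2_{L^\infty}\lesssim\|h\|^2+x^{2k}\|\nabla_s^kh\|^2 .
\]
Take $x=\bl$ and $k$ with $a_k=a_0\lambda^{2k}$, and multiply by $a_0$. Finally, $a_1\|\nabla_sh\|^2\le G_c(h,h)$.
\end{proof}

\begin{lem}[Variation of the length]\label{lem:length}
The inequality
\begin{equation}\label{eq:dl}
\sqrt{m/\ell}\;|d\ell_c(h)|\lesssim\|h\|_{G_c}
\end{equation}
holds, with a constant independent of $c$ and $h$, in each of the following cases:
\begin{enumerate}
\item[(i)] $m=\mop$;
\item[(ii)] $m=m_*$ and $D=S^1$;
\item[(iii)] $m=\meuc$, $D=S^1$ and $\N=\RR^d$;
\item[(iv)] $m=\mbg$, $D=S^1$, and either $\N$ has bounded geometry or $c$ lies in a fixed compact subset of $\N$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $d\ell_c(h)=\int g(\nabla_sh,v)\ud s$, so $|d\ell_c(h)|\le\ell^{1/2}\|\nabla_sh\|$. Thus (i) follows from Lemma~\ref{lem:general}.

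Let $D=S^1$. Diagonalizing the holonomy along $c$ gives an $L^2$-orthonormal basis $(e_j)$ of complexified vector fields along $c$ with $\nabla_se_j=i\xi_je_j$ and $|e_j|\equiv\ell^{-1/2}$. The frequencies are $\xi_j=(2\pi k-\alpha)/\ell$, where $k\in\mathbb Z$ and $\alpha\in(-\pi,\pi]$ runs over the arguments of the eigenvalues of the holonomy. Let $h_j,v_j$ be the coefficients of $h,v$. Then
\[
G_c(h,h)\ge\sum_{\xi_j\ne0}P(\ell,|\xi_j|^{-1})\,|\xi_jh_j|^2,\qquad |d\ell_c(h)|\le\sum_j|\xi_jh_j|\,|v_j| ,
\]
and $\sum|v_j|^2=\ell$. Now (ii) follows from \eqref{eq:P1}. In $\RR^d$ all $\alpha$ vanish, and (iii) follows from \eqref{eq:P2}.

In (iv) it suffices, by (ii), to treat small $\ell$. The modes with $k\ne0$ have $|\xi_j|\ge\pi/\ell$. By \eqref{eq:P2} they contribute $\lesssim(\ell/\meuc)^{1/2}\|h\|_{G_c}$. The holonomy differs from the identity by $O(\ell^2)$ \cite[Proposition~B.3]{BMM}, so the $\dim\N$ modes with $k=0$ have $|\xi_j|\lesssim\ell$. Let $Z$ be the gradient of $\frac12\dist(c(0),\cdot)^2$. Along $c$ we have $|Z|\le\ell$, and $|\nabla_sZ-v|\lesssim\ell^2$ by Hessian comparison \cite[Chapter~6]{Pe}. Integrating by parts, we get for these modes
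\[
|v_j|\le\Big|\int g(v-\nabla_sZ,\bar e_j)\ud s\Big|+\Big|\int g(Z,\nabla_s\bar e_j)\ud s\Big|\lesssim\ell^{5/2}.
\]
By \eqref{eq:P1} they also satisfy $a_0\max\{\lambda,\ell^{-1}\}^2|\xi_jh_j|^2\lesssim G_c(h,h)$. Hence they contribute $\lesssim(\ell/\mhol)^{1/2}\|h\|_{G_c}$. We have only used bounds on the curvature and the injectivity radius near $c$, which covers both alternatives in (iv).
\end{proof}

\section{Metric and geodesic completeness}\label{sec:complete}

We use the following result of Bauer, Maor and Michor.

\begin{thm}[{\cite[Theorems~5.1--5.3 and Section~5.5]{BMM}}]\label{thm:BMM}
Let $\N$ be compact, $a_0\gtrsim\ell^{-3}$ and $a_n\gtrsim\ell^{2n-3}$. Then $G$ is complete on $\I^n(D,\N)$. Moreover, every sequence of paths $[0,1]\to\I^n(D,\N)$ with a common initial point and bounded energies has a subsequence that converges in $C([0,1];C^1)$ to an $H^1$-path in $\I^n(D,\N)$, whose energy is at most the lower limit of the energies along the subsequence.
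\end{thm}

The second assertion is proved in Steps I--V of \cite[Section~5.5]{BMM}. The paths there also share their final point, which is used only to identify the final point of the limit.

\subsection{Reduction to bounds on the length}

\begin{lem}\label{lem:local}
Let $\N$ be complete and let $\log\ell_c$ be bounded on the metric ball $B(c_0,R)$. Then this ball coincides, as a Riemannian manifold, with the ball of radius $R$ about $c_0$ in a space $(\I^n(D,\tilde\N),\tilde G)$ to which Theorem~\ref{thm:BMM} applies.
\end{lem}

\begin{proof}
The lengths of the curves in the ball lie in a compact interval $I\subset(0,\infty)$. By Lemma~\ref{lem:general}, $\|h\|_{L^\infty}\lesssim\|h\|_{G_c}$ on the ball, so these curves lie in a compact set $K\subset\N$. Doubling a smooth compact domain, and smoothing the metric near the seam, gives a closed manifold $\tilde\N$ that contains an isometric copy of an open neighborhood $U$ of $K$. Choose admissible coefficients $\tilde a_k$ equal to $a_k$ on an open interval $I'\supset I$, and to $\ell^{2k-3}$ outside a compact subset of $(0,\infty)$.

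The two spaces share the open set $\Omega=\{c(D)\subset U,\ \ell_c\in I'\}$, with the same metric. As long as a path from $c_0$ of length less than $R$, in either space, stays in $\Omega$, it stays in the closed set $\{c(D)\subset K,\ \ell_c\in I\}\subset\Omega$. So it never leaves $\Omega$.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $\N$ be complete. Each of the properties (1) and (2) is equivalent to the boundedness of $\log\ell_c$ on every metric ball, and they imply (3).
\end{prop}

\begin{proof}
Let $\log\ell_c$ be bounded on every ball, and apply Lemma~\ref{lem:local} to $B(c_0,3R)$. The distances of $G$ and $\tilde G$ agree on $B(c_0,R)$. Since $c_0$ and $R$ are arbitrary, Theorem~\ref{thm:BMM} gives (1) and (3). For strong metrics (1) implies (2) \cite[VIII, Proposition~6.5]{La}.

Now let $T=\inf\{R:\log\ell_c\text{ is unbounded on }B(c_0,R)\}$ be finite for some $c_0$. We show that (2) fails. By Lemma~\ref{lem:length}(i), for each compact interval $I\subset(0,\infty)$ there is $\tau_I>0$ such that $\log\ell_c$ is bounded on the $\tau_I$-neighborhood of $\{\ell_c\in I\}$. In particular $T>0$. Choose paths $\gamma_j$ on $[0,T]$, starting at $c_0$, with speed at most $1+o(1)$ and $|\log\ell_{\gamma_j(T)}|\to\infty$. By Lemma~\ref{lem:local}, Theorem~\ref{thm:BMM} and a diagonal argument, we may assume that $\gamma_j(t)\to\gamma(t)$ in $C^1$ for all $t<T$, where $\int_0^T\|\dot\gamma\|_G^2\ud t\le T$.

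If $T-t<\tau_I$, then $\ell_{\gamma(t)}$ is not in the interior of $I$, since otherwise $\log\ell_{\gamma_j(T)}$ would be bounded. Hence $|\log\ell_{\gamma(t)}|\to\infty$ as $t\to T$. By the definition of $T$, $\liminf_{t\to T}\dist(c_0,\gamma(t))\ge T$. Together with the energy bound, this shows that $\gamma$ has unit speed and minimizes length. So $\gamma$ is a geodesic that cannot be extended to time $T$.
\end{proof}

In particular, constant coefficient metrics on open curves are geodesically incomplete, which answers \cite[Question~6.5]{BMM}.

\subsection{Proof of the Main Theorem: sufficiency}
We argue as in \cite{BMA}. If \eqref{eq:dl} holds on a metric ball, then $c\mapsto\int_1^{\ell_c}\sqrt{m(r)/r}\ud r$ is bounded on that ball. If $m$ is divergent, then $\log\ell_c$ is bounded there too. Thus Lemma~\ref{lem:length} and Proposition~\ref{prop:reduction} prove sufficiency in (a), (b) and (c), and in (d) when $m_*$ diverges at $0$.

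In the other case of (d), $m_*$ diverges at $\infty$, so $\ell_c$ is bounded above on a given ball. Hence $a_0\bl$ is bounded below on it. By Lemma~\ref{lem:general} its curves lie in a compact subset of $\N$, and we conclude with Lemma~\ref{lem:length}(iv). \qed

\section{Incompleteness}\label{sec:incomplete}

In this section and the next the coefficients are doubling. Then $\lambda$ and all the functions $m$ are doubling, and $P(\ell,x)$ changes by a bounded factor when $\ell$ and $x$ do. Put
\[
\ell_j=2^j,\qquad [m]_j=\big(\ell_j\,m(\ell_j)\big)^{1/2}\qquad(j\in\mathbb Z).
\]
Then $m$ fails to diverge at $0$ exactly when $\sum_{j\le0}[m]_j<\infty$, and likewise at $\infty$. In that case we construct a path of finite length along which $\log\ell_c$ is unbounded, so that $G$ is not complete by Proposition~\ref{prop:reduction}. Finitely many indices $j$ can always be discarded. Since $G$ is invariant, we may concatenate paths whose endpoints agree up to reparametrization. We call $j$ \emph{short} if $\lambda(\ell_j)\le\ell_j$, and \emph{long} otherwise.

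Fix a smooth regular homotopy $H$ of arcs or loops in $\RR^d$. A \emph{move} of scale $x$ and multiplicity $M$ is a path of curves in which $M$ non-overlapping parts follow translates of $xH$, and the rest does not move. If all its curves have length $\asymp\ell$, then by scaling its $G$-length is
\begin{equation}\label{eq:move}
\lesssim\big(Mx\,P(\ell,x)\big)^{1/2}.
\end{equation}
We will use only finitely many homotopies $H$, so the constant is uniform. For $x\lesssim1$, \eqref{eq:move} also holds in a chart in which $g$, $g^{-1}$ and their derivatives are bounded, because these bounds persist when the chart is magnified by $1/x$.

The homotopies come from two classical facts. Plane loops with equal rotation index are regularly homotopic \cite{Wh}. In $\RR^d$ with $d\ge3$ any two immersed loops are regularly homotopic, and two immersed arcs that agree near their ends are regularly homotopic relative to neighborhoods of the ends \cite{Sm}.

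\subsection{Multiply covered loops}
Let $E$ be a figure eight in $\RR^2\subset\RR^d$, and let $E^M(\theta)=E(M\theta)$. We regard $E^M$ as a closed or an open curve, according to $D$. Let $M_j$ be the power of $2$ with $M_j\le\ell_j/\bl(\ell_j)<2M_j$, and put
\[
x_j=\ell_j/M_j\asymp\bl(\ell_j),\qquad c_j=x_jE^{M_j}.
\]
Both $E$ and $E^2$ have rotation index zero. The $M$-fold cover of a regular homotopy between them is a move of multiplicity $M$ from $xE^M$ to $xE^{2M}$. The dilation from $xE^M$ to $2xE^M$ is such a move as well. Since $M_{j+1}\asymp M_j$ and $x_{j+1}\asymp x_j$, a bounded number of these moves and their inverses join $c_j$ to $c_{j+1}$. By \eqref{eq:move} and \eqref{eq:P2},
\begin{equation}\label{eq:step}
\text{$c_j$ and $c_{j+1}$ are joined by a path of length $\lesssim[\meuc]_j$.}
\end{equation}

\begin{prop}\label{prop:euclid}
Let $\dim\N\ge2$. Let $m=\mop$ if $D=[0,2\pi]$, and $m=\meuc$ if $D=S^1$. If $m$ does not diverge at $0$, or if $\N=\RR^d$ and $m$ does not diverge at $\infty$, then $G$ is not complete.
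\end{prop}

\begin{proof}
In the first case we work in normal coordinates at a point of $\N$. For closed curves the claim follows from \eqref{eq:step}.

For open curves, replace $c_j$ at each long index by a geodesic segment of length $\ell_j$, issuing from the origin in a fixed direction. If $j$ and $j+1$ are both long, we dilate the segment. The velocity $h$ satisfies $\nabla_s^2h=0$, so the cost is $\lesssim(a_0\ell_j^3+a_1\ell_j)^{1/2}=[\mop]_j$. Otherwise $\lambda(\ell_j)\lesssim\ell_j$, so $[\mop]_j\asymp[\meuc]_j$. If both indices are short, we use \eqref{eq:step}. If exactly one is, then $M_j,M_{j+1}\lesssim1$. We add to \eqref{eq:step} one move that deforms the segment into the open arc $E$ at the long index.
\end{proof}

This proves necessity in (a) and (b).

\subsection{Rotationally symmetric targets}
We will regularize a doubling function $F:(0,\infty)\to(0,1]$ by mollifying $\log F$ in the variable $\log\rho$. The result is a smooth function $\varphi\asymp F$ with values in $(0,1]$ and $|(\rho\pl_\rho)^k\varphi|\lesssim1$ for each $k$.

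\begin{prop}\label{prop:rot}
Let $D=S^1$.
\begin{enumerate}
\item[(i)] If $m_*$ does not diverge at $\infty$, then $G$ is not complete for some $\N$ with bounded geometry.
\item[(ii)] If $m_*$ does not diverge at $0$ and $\inf_{\ell\le1}a_0\bl=0$, then $G$ is not complete for some complete $\N$.
\end{enumerate}
\end{prop}

\begin{proof}
If all indices near the end in question are short, then $m_*\asymp\meuc$ there, and Proposition~\ref{prop:euclid} applies. So assume that infinitely many are long.

\textbf{Step I: A path in $\RR^4\setminus\{0\}$.}
Let $K$ be a large constant and let $\varphi$ be the regularization of $\min\{1,A\rho/\lambda(\rho)\}$. We take $A$ so large that $\varphi=1$ on $[\ell_j/K,K\ell_j]$ for every short $j$. In polar coordinates put
\[
g_\varphi=\varphi(\rho)^{-2}d\rho^2+\rho^2g_{S^3}\ \ge\ g_{\mathrm{Euc}}.
\]
Let $C_\rho$ be the circle of radius $\rho$ about $0$ in $\RR^2\subset\RR^4$. Along it, the unit field $\nu=\varphi\pl_\rho$ satisfies $\nabla_s\nu=(\varphi/\rho)v$ and $\nabla_sv=-(\varphi/\rho)\nu$. Hence
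\[
G_{C_\rho}(\pl_\rho,\pl_\rho)=\frac{2\pi}{\rho}P(2\pi\rho,\rho/\varphi),\qquad \rho/\varphi\asymp\max\{\lambda,\rho\}.
\]
If $j$ or $j+1$ is long, then by \eqref{eq:P1} the radial path from $C_{\ell_j}$ to $C_{\ell_{j+1}}$ has length $\lesssim[m_*]_j$.

Let $i\le j\le i'$ be a maximal run of short indices. The metric is Euclidean for $\ell_i/K\le\rho\le K\ell_{i'}$, and $M_i,M_{i'}\lesssim1$ because $i-1$ and $i'+1$ are long. Translate $C_{\ell_i}$ by $p=\ell_ie_4$. Inside the hyperplane $p+\RR^3$, deform it into $p+c_i$ by a bounded number of moves, follow \eqref{eq:step} to $p+c_{i'}$, and deform this curve into $p+C_{\ell_{i'}}$. Then translate back. For large $K$ all this takes place in the Euclidean region. The translations cost $\lesssim(a_0(\ell_j)\ell_j^3)^{1/2}\asymp[m_*]_j$ with $j=i,i'$. So the total length is $\lesssim\sum_{j=i}^{i'}[m_*]_j$.

We thus have a path of finite length along which $\ell_c\to\infty$ in case (i), and $\ell_c\to0$ in case (ii).

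\textbf{Step II: Proof of (i).}
Modify $\varphi$ so that it equals $1$ near $0$. Then $g_\varphi$ is a complete metric on $\RR^4$ of the form $dr^2+f(r)^2g_{S^3}$, with $f'=\varphi(f)$. It is Euclidean near $0$, $f$ is increasing, and all derivatives of $f$ of positive order are bounded. So it has bounded geometry.

\textbf{Step III: Translations.}
In case (ii) the path may reach the origin, which can lie at finite distance. We therefore take the product with $\RR e_5$ and push the path to infinity. We claim that at each index $j\le0$ the curve can be translated in the direction $e_5$, by a distance between $1$ and $2$, at cost $\lesssim(a_0\bl)(\ell_j)^{1/2}$. If $j$ is long, we simply translate $C_{\ell_j}$ along the parallel field $e_5$.

If $j$ is short, we let $p+c_j$ crawl in $p+\operatorname{span}(e_1,e_2,e_5)$. We describe this after subtracting $p$ and dividing by $x_j$. Let $E_i=E+ie_5$, based at $q_i=E(0)+ie_5$. Choose immersed arcs $U_0$ from $q_0$ to $q_1$ and $V_0$ from $q_1$ to $q_0$, which leave and enter each $q_i$ along the initial and final germs of $E_i$. Let $U_i,V_i$ be their translates by $ie_5$. Cyclic words in these letters with matching endpoints are smooth immersed loops. The substitutions
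\[
E_i\leftrightarrow E_iE_i,\qquad E_i\leftrightarrow U_iE_{i+1}V_i,\qquad V_iE_iU_i\leftrightarrow E_{i+1}
\]
are realized by moves of multiplicity one. Put $M=M_j$, $L=\lceil1/x_j\rceil\ge M$, and $W_{i,k}=E_iU_i\cdots U_{k-1}E_kV_{k-1}\cdots V_i$. With $O(M)$ substitutions we pass through
\[
E_0^M\to E_0^{M+1}\to E_0^MU_0\cdots U_{M-1}E_MV_{M-1}\cdots V_0\to W_{0,M}.
\]
Repeating $W_{i,i+M}\to W_{i,i+M+1}\to W_{i+1,i+M+1}$ leads to $W_{L-M,L}$. There we replace $E_L$ by $E_L^M$, apply the third substitution $M$ times to get $E_L^{M+1}$, and pass to $E_L^M$. We have used $O(L)$ moves, and all words have $\asymp M$ letters. Since $x_j\asymp\lambda(\ell_j)$, \eqref{eq:move} bounds the cost by a constant times $x_j^{-1}(a_0x_j^3)^{1/2}\asymp(a_0\bl)^{1/2}$. This proves the claim.

\textbf{Step IV: Proof of (ii).}
Insert these translations at infinitely many indices, chosen so that the costs are summable. The new path has finite length, and the fifth coordinate of its curves tends to $\infty$ uniformly. Hence the union $\Sigma$ of their images is closed in $\RR^5$ and disjoint from the axis $\RR e_5$. Let $\chi:\RR^5\to[0,1]$ be smooth, equal to $1$ near $\Sigma$ and to $0$ near the axis. The metric $\chi\,(g_\varphi+dx_5^2)+(1-\chi)g_{\mathrm{Euc}}$ is smooth and dominates $g_{\mathrm{Euc}}$, so it is complete. The length of the path is unchanged.
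\end{proof}

\subsection{Shrinking a loop by holonomy}

\begin{prop}\label{prop:hol}
If $\mbg$ does not diverge at $0$, then $G$ is not complete on $\I^n(S^1,\N)$ for some $\N$ with bounded geometry, diffeomorphic to $\RR^6$.
\end{prop}

\begin{proof}
\textbf{Step I: The model.}
Let $S^1$ act on $\mathbb C^2$ with generator $X=(iy_1,2iy_2)$, and let $\gamma$ be the orbit of $(1,1)$. Consider the invariant one-forms
\begin{gather*}
\alpha=\Im(\bar y_1dy_1+2\bar y_2dy_2),\qquad \beta=\beta_1+\beta_2,\\
\beta_1=\Im(10\bar y_1dy_1+\tfrac52\bar y_2dy_2),\qquad\beta_2=-\Im(9y_1\bar y_2dy_1+\tfrac12\bar y_1^2dy_2).
\end{gather*}
The form $\alpha$ is the Euclidean dual of $X$, and $\beta(X)=10|y_1|^2+5|y_2|^2-10\Re(y_1^2\bar y_2)$. Evaluating at $(1,1)$ shows that
\begin{equation}\label{eq:ongamma}
\beta=\alpha,\qquad\beta(X)=5,\qquad d(\beta(X))=0\qquad\text{at the points of }\gamma .
\end{equation}
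Let $\psi$ be the regularization of $\min\{1,(\rho\lambda(\rho))^{-1}\}$. Let $\rho(t)$ solve $\rho'=-\rho^4\psi(\rho)$ with $\rho(0)=1$, so that $\rho$ decreases to $0$ as $t\to\infty$. For $(y,z,t)\in\mathbb C^2\times\RR\times(0,\infty)$ put
\[
\hat g=\rho^2|dy|^2+(dz+\rho^3\beta)^2+(dt+zb\,\alpha)^2,\qquad b=-\rho'\big(\tfrac25\rho^{-2}+3\rho^2\big).
\]
Then $X$ is a Killing field, with dual form
\[
X^\flat=\rho^2\alpha+\rho^3\beta(X)(dz+\rho^3\beta)+zb\,\alpha(X)(dt+zb\,\alpha).
\]
Along the loop $\gamma_t=\gamma\times\{(0,t)\}$ the fields $\pl_t,\pl_z$ are orthonormal, with duals $dt$ and $dz+\rho^3\alpha$. By \eqref{eq:ongamma}, along $\gamma_t$,
\begin{align*}
dX^\flat&=dt\wedge\big((15\rho^2\rho'-5b)\,dz+(2\rho\rho'+30\rho^5\rho')\,\alpha\big)+\rho^2d\alpha+5\rho^6d\beta\\
&=2\omega\,dt\wedge(dz+\rho^3\alpha)+\rho^2d\alpha+5\rho^6d\beta ,
\end{align*}
where $\omega=\rho'(\rho^{-2}+15\rho^2)$. If $Y$ commutes with $X$, then $(\nabla_XY)^\flat=\frac12\iota_YdX^\flat$. The forms $d\alpha$ and $d\beta$ involve only $dy$. Therefore, along $\gamma_t$,
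\[
\nabla_X\pl_t=\omega\,\pl_z,\qquad\nabla_X\pl_z=-\omega\,\pl_t,\qquad|X|^2=5\rho^2+25\rho^6 .
\]
So $\gamma_t$ has length $\asymp\rho$, and $|\nabla_s^k\pl_t|=\xi^k$ with $\xi=|\omega|/|X|\asymp\rho\psi$. Since $\xi^{-1}\asymp\max\{\lambda,\rho^{-1}\}$, \eqref{eq:P1} gives
\[
G_{\gamma_t}(\pl_t,\pl_t)\asymp\rho\,\xi^2P(\rho,\xi^{-1})\asymp\rho\,a_0(\rho)\asymp\rho^{-1}\mhol(\rho)\,(\rho')^2 .
\]
Hence the part of the path $t\mapsto\gamma_t$ with $\ell_{j-1}\le\rho\le\ell_j$ has length $\lesssim[\mhol]_j$.

\textbf{Step II: Uniform coordinates.}
Put $w=\rho y$ and $u=\rho'/\rho=-\rho^3\psi$. With all forms now written in the variable $w$,
\[
\hat g=|dw-uw\,dt|^2+\big(dz+\rho\beta_1+\beta_2-u\,\beta_2(w)\,dt\big)^2+\big(dt+zb\rho^{-2}\alpha\big)^2,
\]
where $\beta_2(w)$ is the value of $\beta_2$ on the radial field. The functions $\rho$, $u$ and $b\rho^{-2}=(\frac25+3\rho^4)\psi$ are bounded with all their $t$-derivatives. Also $\hat g=g_{\mathrm{Euc}}$ at the points with $(w,z)=0$. So there is $r>0$ such that on $\{|(w,z)|\le2r\}$ we have $\frac12g_{\mathrm{Euc}}\le\hat g\le2g_{\mathrm{Euc}}$, and all derivatives of $\hat g$ are bounded.

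\textbf{Step III: Gluing.}
We consider only sufficiently negative $j$, and call $j$ \emph{twisted} if $\mhol(\ell_j)<\meuc(\ell_j)$. Each maximal run of twisted indices, finite or infinite, corresponds through $\rho$ to a closed $t$-interval. Place translates of these intervals on the last axis of $\RR^6$, in their natural order and with gaps of length $3$. Over each of them use the corresponding translate of $\hat g$ on a neighborhood of $\{|(w,z)|\le r\}$. Interpolate to $g_{\mathrm{Euc}}$ with cutoff functions that have disjoint supports and uniformly bounded derivatives. The resulting metric on $\RR^6$ is comparable to $g_{\mathrm{Euc}}$ and has bounded derivatives of all orders. So it has bounded geometry, and \eqref{eq:move} applies.

We now let $j$ decrease. If $j$ or $j-1$ is not twisted, then $[\meuc]_j\asymp[\mbg]_j$, and we use \eqref{eq:step}, centered at the current point of the axis. Inside a twisted run we follow $\gamma_t$, at cost $\lesssim[\mhol]_j=[\mbg]_j$ per step.

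It remains to connect these pieces. Let $j$ be an end of a twisted run, next to an untwisted index. Then $[\meuc]_j\asymp[\mhol]_j$. Moreover $j$ is long, since otherwise $\meuc\le(n+1)a_0\ell_j^2<\mhol$. So $c_j=\ell_jE$, and one move converts it to $\ell_j\gamma$ or back, at cost $\lesssim[\meuc]_j$. Before entering a run we also translate $c_j$ across the gap. The velocity $h=e_6$ satisfies $|\nabla_s^kh|\lesssim\ell_j^{1-k}$ for $k\ge1$, because the Christoffel symbols and their derivatives are bounded. Since $a_0\le\mhol$, this costs $\lesssim[\mhol]_j+[\meuc]_j$. The total length is thus $\lesssim\sum_j[\mbg]_j<\infty$.
\end{proof}

Propositions~\ref{prop:rot}(i) and \ref{prop:hol} prove necessity in (c). Together with Proposition~\ref{prop:rot}(ii) they prove necessity in (d). This completes the proof of the Main Theorem.

\section{Incompleteness in a fixed target manifold}\label{sec:fixed}

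Let $\N$ have bounded geometry and dimension $d\ge2$. The following lemma is proved in Appendix~\ref{app:fold}.

\begin{lem}[Folding]\label{lem:fold}
For every $K\ge1$ there is $C$ with the following property. For each $x>0$, every geodesic arc of length $4x$ is the initial point of a piecewise smooth path $c(t)$, $0\le t\le C\log(2+x)$, of smooth immersed arcs, fixed near their ends, such that
\[
x\le\ell_{c(t)}\le Cx,\qquad\|\nabla_s^k\pl_tc\|^2\le Cx^{3-2k}\quad(0\le k\le n),
\]
and the final arc contains a geodesic arc of length $Kx$.
\end{lem}

\begin{prop}\label{prop:fixed}
If the coefficients are doubling and
\[
\int_1^\infty\sqrt{\meuc/\ell}\;\log(2+\bl)\ud\ell<\infty,
\]
then $G$ is not complete on $\I^n(D,\N)$, for both choices of $D$.
\end{prop}

\begin{proof}
Choose $K$ so large that, for every $j\ge0$, any $M_j$ disjoint arcs of length $Kx_j$ contain $M_{j+1}$ disjoint arcs of length $4x_{j+1}$. Here disjointness refers to the parameter domain. Start with a smooth curve that contains $M_0$ disjoint geodesic arcs of length $4x_0$. Given a curve with $M_j$ disjoint geodesic arcs of length $4x_j$, fold all of them simultaneously by Lemma~\ref{lem:fold}, and leave the rest fixed. The result contains $M_{j+1}$ disjoint geodesic arcs of length $4x_{j+1}$, so we can iterate.

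During step $j$ the length of the curve is at least $M_jx_j=\ell_j$, and at most a constant times $\sum_{0\le i\le j}\ell_i\le2\ell_j$. The squared speed is $\lesssim M_jx_jP(\ell_j,x_j)$. So this step has length $\lesssim[\meuc]_j\log(2+x_j)$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Sufficiency is part of the Main Theorem, and necessity at $0$ is Proposition~\ref{prop:euclid}. Suppose that $\meuc$ does not diverge at $\infty$. Then either $\bl$ is bounded, or $\meuc\asymp\ell^q$ on $[1,\infty)$ with $q<-1$. In both cases Proposition~\ref{prop:fixed} applies. This settles closed curves. It also settles open curves if $\lambda\lesssim\ell$ on $[1,\infty)$, because then $\mop\asymp\meuc$. Otherwise $\lambda$ is comparable to a power of $\ell$ with exponent greater than $1$, so all large indices are long. We then dilate a geodesic segment, as in the proof of Proposition~\ref{prop:euclid}.
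\end{proof}

\appendix

\section{Folding along a geodesic: proof of Lemma~\ref{lem:fold}}\label{app:fold}

We tilt a short piece of the arc slightly, and then compress along the geodesic. The tilted piece turns over and grows in the opposite direction.

Extend the arc to a complete geodesic, multiply $g$ by $x^{-2}$, and pull it back to Fermi coordinates $(u,y)\in\RR\times\RR^{d-1}$. The arc becomes $\theta\mapsto(\theta,0)$, $|\theta|\le2$. Let $\Lambda=\Lambda_0+x$. By bounded geometry, for $|y|\le\Lambda^{-2}$,
\[
g=g_{\mathrm{Euc}}+O(\Lambda^2|y|^2),\qquad\Gamma=O(\Lambda^2|y|),\qquad\pl^kg=O(\Lambda^k),
\]
where $\Gamma$ denotes the Christoffel symbols. We need a path of duration $O(\log\Lambda)$ in this tube, fixed near the ends, with bounded lengths and $|\nabla_s^k\pl_tc|\lesssim1$ for $k\le n$, whose final arc contains a piece of the axis of length $K$. Put
\[
\e=\Lambda^{-6},\quad\delta=\Lambda^{-B},\quad\vartheta=\delta/\e,\quad\mu=\e\vartheta^2,\quad\eta=\Lambda^2\delta=\Lambda^{-4}\vartheta=\Lambda^{-1}\sqrt\mu .
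\]
We choose first $B$ and then $\Lambda_0$ large, and $o(1)$ refers to $\Lambda\to\infty$. We write $A\preceq A'$ if $A\lesssim\Lambda^NA'$ with an exponent $N$ that does not depend on $B$.

\textbf{Step I: Tilting.}
Fix $b\in C_c^\infty(-2,2)$ with $|b|\le2$ and $b(\theta)=\theta$ on $[-1,1]$. Deform the arc linearly, in unit time, into $\theta e_1+\delta b(\theta/\e)e_2$. The velocity and its first $n$ covariant derivatives are $\preceq\delta$, hence bounded. The piece over $W=[-\e,\e]$ now has slope $\vartheta$. We restart time at $t=0$.

\textbf{Step II: The flow.}
Fix an odd $f\in C_c^\infty(-2,2)$ with $f'\ge-1$ and $f(\sigma)=-\sigma$ on $[-1,1]$. Let
\[
S(t)=\tfrac12+\tfrac14\mu e^t,\qquad f_t(\sigma)=S(t)f(\sigma/S(t)).
\]
Define $T$ by $\mu e^T=4K$, so that $T=O(\log\Lambda)$.

For an immersed arc $c$, let $\sigma(\theta)$ and $s(\theta)$ be the signed Euclidean and Riemannian arc lengths from $\theta=0$. Let $\Pi(\theta)$ be the matrix of parallel transport from $0$ to $\theta$. Regard
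\[
F=\Pi^{-1}f_t(\sigma)e_1-f_t(s)e_1
\]
as a function of $s$; it vanishes at $s=0$. Fix $\chi\in C_c^\infty(1,2)$ with integral one. For $s\ge0$ put $\tilde F(s)=\int\chi(\tau)F(\max\{s-\e\tau,0\})\ud\tau$, and define $\tilde F$ symmetrically for $s\le0$. Then $\tilde F$ is smooth and vanishes for $|s|\le\e$. We solve
\begin{equation}\label{eq:flow}
\pl_tc=h:=\Pi\big(f_t(s)e_1+\tilde F(s)\big)=f_t(\sigma)e_1+\Pi(\tilde F-F).
\end{equation}
For every $m\ge1$ the right-hand side is a smooth time dependent vector field on the open set of $C^m$-immersions into the tube. So there is a local solution, and it fixes the point $\theta=0$.

Let $C_b=\frac12\int(b')^2$ and $L=5+4KC_b$. We consider the solution for $t\le T$, as long as
\begin{equation}\label{eq:boot}
|y|\le3\delta,\qquad\sigma(2)-\sigma(-2)\le L,\qquad|\sigma|\le S\ \text{ on }W .
\end{equation}
Then $\pl_s\Pi$, $\Pi-\mathrm{id}$ and $\pl_s\sigma-1$ are $O(\eta)$. Hence $F$ has Lipschitz constant $O(\eta)$, so $\tilde F-F=O(\eta\e)$ and $\pl_s^k\tilde F=O(\eta\e^{1-k})$ for $k\ge1$. The two expressions in \eqref{eq:flow} give
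\begin{equation}\label{eq:h}
|\nabla_s^kh|\lesssim1\ \ (k\le n),\quad h=f_t(\sigma)e_1+O(\eta\e),\quad\pl_\sigma h=f_t'(\sigma)e_1+O(\eta).
\end{equation}
In particular the Euclidean speed $J=\pl_\theta\sigma$ satisfies $|\pl_t\log J|\lesssim1$. For $m\ge2$, \eqref{eq:flow} and the equation of parallel transport give $|\pl_\theta^mh|\le C(1+|\pl_\theta^mc|)$, where $C$ depends on $m$, $\Lambda$, and bounds for $J^{-1}$ and the lower derivatives of $c$. By Gronwall's inequality and induction on $m$, the solution exists and remains a smooth immersion as long as \eqref{eq:boot} holds.

\textbf{Step III: The bounds \eqref{eq:boot} persist up to time $T$.}
By \eqref{eq:h}, $|y|\le2\delta+O(\eta\e T)=(2+o(1))\delta$. Put $p_\pm=J\pm u_\theta\ge0$, so that $|c_\theta/J\pm e_1|^2=2p_\pm/J$ in the Euclidean norm. Since $\pl_tc_\theta=J\pl_\sigma h$, \eqref{eq:h} gives
\begin{equation}\label{eq:p}
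\pl_tp_\pm=\pm f_t'(\sigma)\,p_\pm+O\big(\eta\sqrt{Jp_\pm}\big).
\end{equation}
On $W$ we have $f_t'(\sigma)=-1$. The Lipschitz functions $q_\pm=\sqrt{p_\pm}$ therefore satisfy
\[
\pl_tq_\pm=\mp\tfrac12q_\pm+O\big(\eta(q_++q_-)\big),
\]
with $q_+(0)=\sqrt2+o(1)$ and $q_-(0)=(1/\sqrt2+o(1))\vartheta$. As long as $q_++q_-\le2(e^{-t/2}+\vartheta e^{t/2})$, Duhamel's formula, together with $\eta T=o(1)$ and $\eta=o(\vartheta)$, yields
\[
q_+=(\sqrt2+o(1))e^{-t/2}+O(\eta\vartheta e^{t/2}),\qquad q_-=(1/\sqrt2+o(1))\vartheta e^{t/2}.
\]
These estimates improve the assumed bound, so they hold throughout. We have $2J=q_+^2+q_-^2$, $|y_\theta|=q_+q_-$ and $u_\theta=q_+^2-J$. Hence, on $W$,
\begin{equation}\label{eq:J}
J=(1+o(1))\big(e^{-t}+\tfrac14\vartheta^2e^t\big),\qquad\delta\lesssim J\preceq1,\qquad|y_\theta|\lesssim\vartheta+\eta J\preceq\delta,
\end{equation}
and
\begin{equation}\label{eq:ends}
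\sigma(\pm\e)=\pm(S-\tfrac12)+o(1),\qquad u(\pm\e)=\mp(S-\tfrac12)+o(1).
\end{equation}
This improves the third bound in \eqref{eq:boot}.

If a point with $|\theta|\ge\frac32$ is still at $(\theta,0)$, then \eqref{eq:ends} gives $|\sigma(\theta)|\ge2S+\frac12-o(1)$. But $h$ vanishes where $|\sigma|\ge2S+\frac14$. By continuity in $t$, these points never move. So the Euclidean length of $c$ is $4+\Delta$, where $\Delta=\int p_-\ud\theta$. Initially $\Delta\le C_b\mu$. By \eqref{eq:p} and $f'\ge-1$ we have $\Delta'\le\Delta+O(\eta\sqrt\Delta)$. Since $\eta=o(\sqrt\mu)$,
\[
\Delta\le e^T\big(\sqrt{C_b\mu}+O(\eta)\big)^2=4KC_b+o(1).
\]
All three bounds in \eqref{eq:boot} are thus strict, and the solution exists on $[0,T]$.

\textbf{Step IV: Regularity of the reversed piece.}
Let $\kappa_k=\nabla_s^kv$. We claim that on $W$
\begin{equation}\label{eq:kappa}
|\kappa_k|\preceq\delta J^{-k-1}\qquad(1\le k\le n).
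\end{equation}
This holds at $t=0$. Indeed, the axis is a geodesic, and on $W$ the curve differs from it in $C^{n+1}$ by an amount $\preceq\delta$.

Put $w=\nabla_sh$ and $a=g(w,v)=\pl_t\log J_g$, where $J_g\asymp J$ is the Riemannian speed. On $W$ the function $f_t(s)$ is linear, by \eqref{eq:ends}. So \eqref{eq:flow}, \eqref{eq:h} and \eqref{eq:J} give
\begin{equation}\label{eq:w}
|h|+|w|\lesssim1,\qquad|\nabla_s^iw|\preceq\delta\ \ (i\ge1),\qquad|h\wedge v|+|w\wedge v|\preceq\delta/J .
\end{equation}
We have $\nabla_tv=w-av$ and $\nabla_t\nabla_s=\nabla_s\nabla_t-a\nabla_s+\calR(h,v)$, where $\calR$ is the curvature tensor. By induction,
\[
\nabla_t\kappa_k=-(k+1)a\,\kappa_k-g(w,\kappa_k)\,v+Z_k .
\]
Here $Z_k$ is a linear combination of $\nabla_s^kw$, of the terms $g(\nabla_s^iw,\kappa_j)\kappa_l$ with $i+j+l=k$ and $j,l<k$, and of the terms $\nabla_s^i(\calR(h,v)\kappa_{k-1-i})$ with $i<k$.

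Assume \eqref{eq:kappa} for orders below $k$, and expand the curvature terms. Since $\delta\lesssim J\preceq1$, a nonempty product of factors $|\kappa_j|$, $1\le j<k$, whose indices sum to at most $k$, is $\preceq\delta J^{-k-1}$. This bounds every term of $Z_k$ that contains such a factor, since all other factors are $\preceq1$. Each remaining term either contains some $\nabla_s^iw$ with $i\ge1$, or is a derivative of $\calR$ evaluated on $h\wedge v$ or $w\wedge v$. By \eqref{eq:w} these terms obey the same bound. So does $g(\kappa_k,v)$, as one sees by differentiating $g(v,v)=1$ $k$ times. Therefore, almost everywhere in $t$,
\[
\pl_t\big(J_g^{k+1}|\kappa_k|\big)\le J_g^{k+1}\big(|w|\,|g(\kappa_k,v)|+|Z_k|\big)\preceq\delta .
\]
Integrating over $[0,T]$ proves \eqref{eq:kappa}.

\textbf{Step V: Straightening.}
At time $T$ we have $J\gtrsim1$ and $c_\theta/J=-e_1+o(1)$ on $W$. By \eqref{eq:ends}, $c|_W$ contains a graph $y=Y(u)$ over $|u|\le K-\frac14$. By \eqref{eq:kappa}, $\|Y\|_{C^{n+1}}\preceq1$. Since $|Y|\le3\delta$, interpolation gives $\|Y\|_{C^n}\preceq\delta^{1/(n+1)}$. Let $\zeta$ be a cutoff function equal to $1$ for $|u|\le K/2$ and supported in $|u|<K-\frac14$. Deform the graph through $(1-\tau\zeta)Y$, $0\le\tau\le1$. The velocity and its first $n$ covariant derivatives are $\preceq\delta^{1/(n+1)}$, hence bounded for large $B$. The final arc contains the segment $|u|\le K/2$ of the axis. \qed

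\section{Proof of Theorem~\ref{thm:nondoubling}}

Let $r_j=2^{-j}$. We will choose $1=A_0\le A_1\le\cdots$ with $A_j\ge2^j$. Given these numbers, take smooth monotone $a_0,a_2$, equal to $1$ on $[1,\infty)$, with
\[
A_j\le a_0\le A_{j+1},\qquad A_j^{-2}\le a_2\le1\qquad\text{on }[r_{j+1},r_j].
\]
We arrange that $a_0=A_j$ and $a_2=A_j^{-2}$ on this interval outside an exceptional set, which is so small that it contributes at most $2^{-j}$ to $\int\sqrt{\meuc/\ell}\ud\ell$. Outside the exceptional set, $\meuc=A_j^{-1/2}+A_j^{-2}\ell^{-2}\le5$. So neither $\meuc$ nor $\mop$ diverges at $0$. Since $\mop$ diverges at $\infty$, the length is bounded above on metric balls. It remains to choose the $A_j$ so that it is also bounded below.

Divide $D$ into $N$ equal intervals $I_i$ with left endpoints $\theta_i$. Let $s_i$ be the length of $c|_{I_i}$, let $d_i$ be the length of its chord, and let $\nu_i$ be the unit direction of the chord (arbitrary if $d_i=0$). For fixed $j\ge1$ put
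\[
Q(c)=\max\{\ell_c,r_j\}-\sum_id_i+\max_id_i .
\]
Then $s_i\le Q$ and $\sum(s_i-d_i)\le Q$. Consider a path with velocity $h$ along which $r_{j+1}\le\ell_c\le j$, and put $w=\pl_sh$. For almost every time,
\[
|\dot d_i|\le\min\{2\|h\|_{L^\infty},\,s_i\|w\|_{L^\infty}\},\qquad\dot s_i-\dot d_i=\int_{I_i}\langle w,v-\nu_i\rangle\ud s .
\]
We have $|\int_{I_i}(v-\nu_i)\ud s|=\frac12\int_{I_i}|v-\nu_i|^2\ud s=s_i-d_i$. Writing $w=w(\theta_i)+(w-w(\theta_i))$, we get
\[
|\dot s_i-\dot d_i|\le(s_i-d_i)\|w\|_{L^\infty}+s_i\sqrt{2(s_i-d_i)}\,\|\pl_sw\|_{L^2(I_i)} .
\]
Hence, at almost every time with $\ell_c\ge r_j$,
\[
\dot Q\le Q\big(2\|\pl_sh\|_{L^\infty}+\sqrt{2j}\,\|\pl_s^2h\|\big)\le C_jQ\,\|h\|_{G_c}.
\]
The constant $C_j$ depends only on $j$ and $A_{j-1}$, because $a_0\ge1$ and $a_2\ge A_{j-1}^{-2}$ there. At times with $\ell_c<r_j$ we have $a_0\bl\ge r_{j+1}A_j^{1/4}$. By Lemma~\ref{lem:general},
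\[
\dot Q\le4N\|h\|_{L^\infty}\le\e_j\|h\|_{G_c},\qquad\e_j=CN\big(r_{j+1}A_j^{1/4}\big)^{-1/2}.
\]
Suppose that the path has length at most $j$ and starts with $Q\le j/N$. By Gronwall's inequality, $Q\le je^{jC_j}(N^{-1}+\e_j)$ along it. Choose first $N=N_j$ and then $A_j$ so large that this bound is less than $r_{j+1}$. Since $Q\ge r_j-\ell_c$, the path cannot reach $\ell_c=r_{j+1}$.

Finally, fix a ball $B(c_0,R)$. For the curve $c_0$ we have $s_i\le C(c_0)/N$ and
\[
s_i-d_i\le\tfrac12\int_{I_i}|v-v(\theta_i)|^2\ud s\le\tfrac12s_i^2\|\pl_sv\|_{L^2(I_i)}^2 .
\]
So $Q(c_0)\le C(c_0)/N$ once $r_j\le\ell_{c_0}$. For large $j$ we thus have $Q(c_0)\le j/N_j$, $R\le j$, and $\ell_c\le j$ on the ball. Hence $\ell_c>r_{j+1}$ on the ball, and $G$ is complete by Proposition~\ref{prop:reduction}. \qed

\end{document}
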